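# Semi-Clifford gates and Weil representations over finite fields

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $p$ be a prime, $\mathbb F$ the field of $p$ elements and $\tau(x)=e^{2\pi ix/p}$. Write $\mathbb C^1$ for the unit circle. A unitary operator on $H=L^2(\mathbb F^n)$ is called a *gate* on $n$ qudits, or on $n$ qubits if $p=2$. For $a,b\in\mathbb F^n$ put
$$(X_af)(x)=f(x-a),\qquad (Z_bf)(x)=\tau(b\cdot x)f(x).$$
We give $V=\mathbb F^n\times\mathbb F^n$ the symplectic form $\langle(a,b),(a',b')\rangle=b\cdot a'-a\cdot b'$. Put $\pi(a,b)=Z_bX_a$ if $p=2$, and $\pi(a,b)=\tau(-2^{-1}a\cdot b)Z_bX_a$ if $p$ is odd. Then
$$\pi(v)\pi(v')=\tau(\langle v,v'\rangle)\,\pi(v')\pi(v),$$
and $\mathcal C_1=\mathbb C^1\pi(V)$ is the Heisenberg group in its Schrödinger representation. The *Clifford hierarchy* of Gottesman and Chuang [GC] is defined by
$$\mathcal C_{k+1}=\{U\mid U\mathcal C_1U^{-1}\subset\mathcal C_k\}.$$
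The second level $\mathcal C_2$ is the Clifford group. The higher levels are not groups. They consist of gates which can be performed fault-tolerantly by teleportation, and their structure is a basic problem of that theory.

A gate is *semi-Clifford* if it has the form $C_1DC_2$ with $C_1,C_2\in\mathcal C_2$ and $D$ diagonal. It is *generalized semi-Clifford* if it has this form with $D$ a monomial matrix. Zeng, Chen and Chuang [ZCC] made two conjectures for qubits:

(I) every gate of $\mathcal C_3$ is semi-Clifford;

(II) every gate of the hierarchy is generalized semi-Clifford.

For $p=2$, statement (I) holds if $n\le3$ [ZCC] or $n=4$ [AC]. It fails for $n=7$ by an example of Gottesman and Mochon, reported in [BS]. He, Robitaille and Tan [HRT] proved that $7$ is minimal among permutation gates. For odd $p$ the question was taken up by de Silva [dS], who proved (I) for $n=1$ and for $(p,n)=(3,2)$. Chen and de Silva [CdS] proved it for $n=2$ and all odd $p$.

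Statement (II) was proved for third level qubit gates by Beigi and Shor [BS]. A recent preprint of de Silva and Lautsch [dSL2] gives a qubit counterexample in the fifth level. None of our proofs depends on that preprint. As far as we know, the other cases of (I), and (II) at the fourth level, have remained open.

We will prove the following.

1. If $p$ is odd, (I) is true for every $n$ (Theorem 5.1.1). The third level gates can then be parametrized and counted (Theorem 5.1.2).
2. If $p=2$, (I) is true exactly for $n\le6$ (Theorem 3.2.3).
3. These results complete the list of the triples $(p,n,k)$ for which all of $\mathcal C_k$ is semi-Clifford (Theorem 5.2.1).
4. Every gate of $\mathcal C_4$ is generalized semi-Clifford, for all $p$ and $n$ (Theorem 6.1.1). On the other hand, (II) is false for every odd $p$ (Theorem 6.2.1).

The method comes from Takase's work [T] on the regular characters of $GL_n(O)$. There an abelian group acts on a Heisenberg group through a symplectic part $g_\varepsilon$ and a translation part $v_\varepsilon$. The Weil representation lifts the action to operators $\pi(v_\varepsilon)T(g_\varepsilon)$, whose Schur multiplier is
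$$\tau\bigl(2^{-1}\langle v_\varepsilon,v_{\varepsilon\eta}\rangle\bigr).$$
In [T] this multiplier is an obstruction which one wants to be trivial. A third level gate gives an action of the same kind whose multiplier is non-degenerate. The formula then forces $\varepsilon\mapsto v_\varepsilon$ to be a bijection, and the action becomes rigid. For $p=2$ the translation part is defined only modulo a subspace, but enough of it survives to give the sharp bound.

The prime $p$ is odd in section 4 and in subsections 5.1 and 6.2. It is $2$ in subsection 3.2, and arbitrary elsewhere.

## 2 Remarks on a result of Zeng, Chen and Chuang

**2.1** We will use the following standard facts.

- Conjugation on $\mathcal C_1/\mathbb C^1=V$ gives a surjection $\sigma:\mathcal C_2\to Sp(V)$ with kernel $\mathcal C_1$. A gate which commutes with every $\pi(v)$ up to a scalar lies in $\mathcal C_1$.
- We have $\mathcal C_k\subset\mathcal C_{k+1}$. The set $\mathcal C_k$ is stable under multiplication on either side by $\mathcal C_1$, and by $\mathcal C_2$ if $k\ge2$.
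- If $U$ has level $k$, so has the gate $U\otimes1$ on more qudits.
- Invertible affine substitutions belong to $\mathcal C_2$. So does multiplication by $\tau(q)$ for a polynomial $q$ of degree at most $2$.

For a subspace $L\subset V$, let $\mathbb C[L]$ be the linear span of $\pi(L)$. For a gate $U$, define the subspace
$$K(U)=\{u\in V\mid U\pi(u)U^{-1}\in\mathcal C_1\}.$$
The next criteria are known [ZCC, dS].

**Proposition 2.1.1.** (1) *$U$ is semi-Clifford if and only if $K(U)^\perp\subset K(U)$.*

(2) *$U$ is generalized semi-Clifford if and only if $U\mathbb C[L]U^{-1}=\mathbb C[L']$ for some Lagrangian subspaces $L,L'$.*

**[Proof]** For $L_0=0\times\mathbb F^n$, the algebra $\mathbb C[L_0]$ consists of the diagonal operators. Its normalizer consists of the monomial gates, and $\mathcal C_2$ is transitive on the Lagrangians. This gives (2).

The condition in (1) says that $K(U)$ contains a Lagrangian, which is clear for a semi-Clifford gate. Conversely, after multiplying $U$ on the right by a Clifford gate, we may assume $L_0\subset K(U)$. By Witt's theorem we can then multiply on the left to get $UZ_bU^{-1}=\chi(b)Z_b$ with a character $\chi$. A further factor $X_a$ removes $\chi$, and $U$ becomes diagonal. ∎

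Adding qudits adds an orthogonal symplectic summand to both $V$ and $K(U)$. Hence $U\otimes1$ is semi-Clifford if and only if $U$ is.

**2.2** It is shown in [ZCC] that $\mathcal C_4$ contains gates which are not semi-Clifford if $p=2$ and $n\ge3$. For odd $p$ this happens already for $n=2$, and one example covers both cases.

If $p$ is odd, put $r=1$ and $q(x)=x^2$. If $p=2$, put $r=2$ and $q(x)=x_1x_2$. Let $d$ be a diagonal gate on one qudit which lies in $\mathcal C_3$ but not in $\mathcal C_2$. For example, take $d(y)=\tau(y^3)$ if $p>3$, and $d(y)=e^{2\pi iy/9}$ or $e^{2\pi iy/8}$ with $0\le y<p$ if $p=3$ or $2$ respectively.

**Proposition 2.2.1.** *The gate on $r+1$ qudits*
$$(Uf)(x,y)=d(y)f(x,y-q(x))\qquad(x\in\mathbb F^r,\ y\in\mathbb F)$$
*belongs to $\mathcal C_4$ and is not semi-Clifford.*

**[Proof]** Write $U=D\Pi$, where $D$ is multiplication by $d(y)$. For $P\in\mathcal C_1$, the gate $M=\Pi P\Pi^{-1}$ is a monomial element of $\mathcal C_2$.

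A diagonal gate $E$ lies in $\mathcal C_3$ if and only if all the diagonal gates $EX_aE^{-1}X_a^{-1}$ lie in $\mathcal C_2$. Such gates $E$ therefore form a group. Hence
$$UPU^{-1}=D\cdot(MD^{-1}M^{-1})\cdot M\in\mathcal C_3,$$
and $U\in\mathcal C_4$.

Let $(a,b)\in K(U)$ with $a=(a',a'')$ and $b=(b',b'')$. The permutation underlying $UZ_bX_aU^{-1}$ is
$$(x,y)\mapsto(x+a',\,y+a''+q(x+a')-q(x)).$$
It must be a translation, so $a'=0$. Then $UZ_bX_aU^{-1}$ is $X_a$ followed by multiplication by
$$\tau(b'\cdot x+b''y-b''q(x))\,d(y)\,d(y-a'')^{-1}.$$
This function must be a constant times a character. Its dependence on $x$ gives $b''=0$. Its dependence on $y$ gives $a''=0$, because $d\notin\mathcal C_2$. So $\dim K(U)\le r$, and $K(U)$ contains no Lagrangian. ∎

## 3 General description of the third level gates

**3.1** Fix $U\in\mathcal C_3$, and for $u\in V$ put
$$U_u=U\pi(u)U^{-1}\in\mathcal C_2,\qquad g_u=\sigma(U_u),\qquad N_u=g_u-1.$$
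Since $u\mapsto g_u$ is a homomorphism, the $N_u$ commute and $N_u^p=0$. They generate a nilpotent algebra $J$ without unit. The *depth* of $U$ is the least integer $m\ge0$ with $J^{m+1}=0$. Put
$$S_j=\{w\in V\mid J^jw=0\}.$$
The $g_u$ are symplectic, so $S_1=(JV)^\perp$.

**Proposition 3.1.1.** *For $k\ge2$, we have $U^{-1}\in\mathcal C_k$ if and only if $m\le k-2$. The gate $U$ is semi-Clifford if and only if $m\le1$.*

**[Proof]** Put $\widehat w=U^{-1}\pi(w)U$. We claim that $\widehat w\in\mathcal C_j$ if and only if $w\in S_j$. From $\pi(w)U_u\pi(w)^{-1}\in\mathbb C^1\pi(-N_uw)U_u$ we get
$$\widehat w\,\pi(u)\,\widehat w^{-1}\in\mathbb C^1\,\widehat{(-N_uw)}\,\pi(u).$$
Thus $\widehat w\in\mathcal C_1$ if and only if all $N_uw$ vanish. For $j\ge2$, the same formula shows that $\widehat w\in\mathcal C_j$ if and only if $\widehat{(-N_uw)}\in\mathcal C_{j-1}$ for all $u$. The claim follows by induction.

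So $U^{-1}\in\mathcal C_k$ means $S_{k-1}=V$, which is the first assertion. The claim also gives $K(U^{-1})=S_1$. Now $U$ is semi-Clifford if and only if $U^{-1}$ is. By Proposition 2.1.1 this means $JV\subset S_1$, that is, $J^2=0$. ∎

For $y\in S_1$, conjugation by $U_u$ multiplies $\pi(y)$ by a scalar, which is multiplicative in both $u$ and $y$. So we can choose $v_u\in V$, unique modulo $JV$, such that
$$U_u\pi(y)U_u^{-1}=\tau(\langle v_u,y\rangle)\,\pi(y)\qquad(y\in S_1).\tag{1}$$

**Proposition 3.1.2.** *The linear map $u\mapsto v_u$ from $V$ to $V/JV$ is surjective, and*
$$\langle v_u,N_{u'}z\rangle=\langle v_{u'},N_uz\rangle\qquad(u,u'\in V,\ z\in S_2).\tag{2}$$

**[Proof]** Suppose that $y\in S_1$ is orthogonal to every $v_u$. Then $\pi(y)$ commutes with the irreducible family $\{U_u\}$, so $y=0$. This proves the surjectivity.

Write $U_u\pi(z)U_u^{-1}=s_u\,\pi(N_uz)\pi(z)$ with $s_u\in\mathbb C^1$. Since $N_uz\in S_1$, a further conjugation by $U_{u'}$ gives
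$$s_us_{u'}\,\tau(\langle v_{u'},N_uz\rangle)\,\pi(N_uz)\pi(N_{u'}z)\pi(z).$$
This expression is symmetric in $u,u'$, because $U_u$ and $U_{u'}$ commute up to a scalar. The operators $\pi(N_uz)$ and $\pi(N_{u'}z)$ commute, because $N_uz\in S_1$ and $N_{u'}z\in JV$. Hence (2) holds. ∎

**3.2** Let $p=2$ in this subsection. Each $g_u$ is an involution, so $N_u^2=0$ and $N_u$ is self-adjoint for $\langle\,,\rangle$.

**Proposition 3.2.1.** *If $U$ has depth $m\ge2$, then $n\ge2^{m+1}-1$.*

**[Proof]** Put
$$\Psi(u_1,\dots,u_{m+2})=\langle N_{u_1}\cdots N_{u_m}v_{u_{m+1}},\,v_{u_{m+2}}\rangle.$$
This function is symmetric in its first $m$ arguments, and by self-adjointness in its last two. Applying (2) to $z=N_{u_2}\cdots N_{u_m}v_{u_{m+1}}\in S_2$ shows that $u_1$ and $u_{m+2}$ may be exchanged. Thus $\Psi$ is totally symmetric. It vanishes for $u_1=u_2$, and hence whenever two arguments are equal.

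Some product $N=N_{u_1}\cdots N_{u_m}$ is non-zero. Since $J^{m+1}=0$, the value $\langle Nw,w'\rangle$ depends only on $w$ and $w'$ modulo $JV$. By Proposition 3.1.2 we can therefore fix $u_1,\dots,u_{m+2}$ with $\Psi(u_1,\dots,u_{m+2})=1$.

For a non-empty proper subset $S$ of $\{1,\dots,m+2\}$ with least element $s$, put
$$e_S=\Bigl(\prod_{i\in S,\ i\ne s}N_{u_i}\Bigr)v_{u_s}.$$
If $|S|+|S'|>m+2$, then $\langle e_S,e_{S'}\rangle=0$, because $J^{m+1}=0$. If $|S|+|S'|=m+2$, the pairing is a value of $\Psi$. It is $1$ when $S'$ is the complement $S^c$, and $0$ otherwise.

Suppose there is a non-trivial linear relation among the $e_S$. Choose $S$ of least cardinality occurring in it and pair the relation with $e_{S^c}$. This gives $1=0$. So the $e_S$ are independent, and $2n\ge2^{m+2}-2$. ∎

The bound is attained by the permutation gates of [HRT]. We recall them in a form suited to our purpose.

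**Example 3.2.2.** Let $\mathfrak m$ be the maximal ideal of $\mathbb F[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$. Identify it with $\mathbb F^n$, $n=2^k-1$, by its basis of monomials $t_S$. Every $y\in\mathfrak m$ has $y^2=0$. Put
$$\gamma(y)=\sum_{\{S,S'\},\ S\ne S'}y_Sy_{S'}t_St_{S'},$$
so that $\gamma(y+h)=\gamma(y)+\gamma(h)+yh$. It follows that $\gamma(yh)$ is additive in $y$ and in $h$. It vanishes on monomials, so it vanishes identically.

The map $\ell(y)=y+\gamma(y)$ is triangular, hence bijective, and the identities above give
$$\ell(y+h+yh)=\ell(y)+\ell(h).$$
Define $Uf=f\circ\ell$. Then $UZ_bU^{-1}$ is multiplication by $\tau(b\cdot\ell(y))$, and $UX_{\ell(h)}U^{-1}$ is the affine substitution $y\mapsto y+h+yh$. Thus $U\in\mathcal C_3$.

For $u=(\ell(h),0)$, the operator $N_u$ acts on $\mathfrak m\times0$ as multiplication by $h$. Since $t_1\cdots t_k\ne0$, the depth of $U$ is at least $k-1$.

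Adding qubits does not change the depth. So Propositions 3.1.1 and 3.2.1 and this example give

**Theorem 3.2.3.** *Let $p=2$ and $k\ge3$. The inverse of every third level gate on $n$ qubits lies in $\mathcal C_k$ if and only if $n<2^k-1$. In particular, every third level gate on $n$ qubits is semi-Clifford if and only if $n\le6$.*

## 4 Schur multiplier associated with an affine action on a symplectic space

Let $p$ be odd in this section. Then $\pi(v)\pi(v')=\tau(2^{-1}\langle v,v'\rangle)\pi(v+v')$. The Weil representation is a homomorphism $T:Sp(V)\to\mathcal C_2$ such that $T(g)\pi(v)T(g)^{-1}=\pi(gv)$ (see [Ge]). The map $(v,g)\mapsto\pi(v)T(g)$ identifies $V\rtimes Sp(V)$ with $\mathcal C_2/\mathbb C^1$.

**4.1** Let $A$ be a finite abelian group and $\varepsilon\mapsto(v_\varepsilon,g_\varepsilon)$ a homomorphism of $A$ to $V\rtimes Sp(V)$. Thus
$$v_{\varepsilon\eta}=v_\varepsilon+g_\varepsilon v_\eta.\tag{3}$$
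Following [T, §4.1], put $R(\varepsilon)=\pi(v_\varepsilon)T(g_\varepsilon)$. Then $R(\varepsilon)R(\eta)=c(\varepsilon,\eta)R(\varepsilon\eta)$ with
$$c(\varepsilon,\eta)=\tau\bigl(2^{-1}\langle v_\varepsilon,g_\varepsilon v_\eta\rangle\bigr)=\tau\bigl(2^{-1}\langle v_\varepsilon,v_{\varepsilon\eta}\rangle\bigr).\tag{4}$$
The commutator of $R(\varepsilon)$ and $R(\eta)$ is the scalar $c(\varepsilon,\eta)c(\eta,\varepsilon)^{-1}$. We call $c$ *non-degenerate* if this pairing on $A$ has trivial radical.

**Proposition 4.1.1.** *If $c$ is non-degenerate, then $\varepsilon\mapsto v_\varepsilon$ is injective.*

**[Proof]** Suppose $v_\varepsilon=v_{\varepsilon'}$ and put $\delta=\varepsilon^{-1}\varepsilon'$. By (3) we have $v_\delta=0$. By (4) we have $c(\delta,\eta)=c(\eta,\delta)=1$ for all $\eta$. So $\delta$ lies in the radical, and $\delta=1$. ∎

**4.2** For a symmetric trilinear form $\kappa$ on $V$, define operators $L_x$ by
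$$\langle L_xy,z\rangle=\kappa(x,y,z).$$
Let $I(\kappa)$ be the sum of their images. Then $I(\kappa)^\perp$ is the radical of $\kappa$. It is both the common kernel of the $L_x$ and the set of $x$ with $L_x=0$.

We call $\kappa$ *isotropic* if $I(\kappa)\subset I(\kappa)^\perp$, or equivalently if $L_xL_y=0$ for all $x,y$. In this case each $1+L_x$ is symplectic, and we put
$$\Gamma_\kappa=\{(x,1+L_x)\mid x\in V\}\subset V\rtimes Sp(V).$$

**Proposition 4.2.1.** *If $c$ is non-degenerate and $|A|=|V|$, then the image of $A$ is $\Gamma_\kappa$ for a unique isotropic $\kappa$.*

**[Proof]** By Proposition 4.1.1, each $x\in V$ equals $v_\varepsilon$ for a unique $\varepsilon$. Put $L_x=g_\varepsilon-1$. Since $A$ is abelian, (3) gives $L_xy=L_yx$. In particular $L_x$ is linear in $x$.

Both $1+L_x$ and $1+L_{-x}=1-L_x$ are symplectic. Since $p$ is odd, we obtain separately
$$\langle L_xy,z\rangle+\langle y,L_xz\rangle=0,\qquad\langle L_xy,L_xz\rangle=0.$$
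The first relation, together with $L_xy=L_yx$, shows that $\kappa(x,y,z)=\langle L_xy,z\rangle$ is symmetric. The two relations together give $L_x^2=0$, and polarization gives $L_xL_y+L_yL_x=0$. But the $L_x$ commute, because the $g_\varepsilon$ do. Hence $L_xL_y=0$.

The uniqueness holds because $\Gamma_\kappa$ determines every $L_x$. ∎

**Proposition 4.2.2.** *Let $\kappa$ be isotropic, and put $v_u=u+2^{-1}L_uu$ and $g_u=1+L_u$. Then $u\mapsto(v_u,g_u)$ is an isomorphism of the additive group $V$ onto $\Gamma_\kappa$, and*
$$c(u,u')c(u',u)^{-1}=\tau(\langle u,u'\rangle).$$

**[Proof]** The relations $L_xy=L_yx$ and $L_xL_y=0$ give (3) and $g_{u+u'}=g_ug_{u'}$. We have $L_{v_u}=L_u$, and $u\mapsto v_u$ has the inverse $x\mapsto x-2^{-1}L_xx$. This proves the first assertion.

Put $s=u+u'$ and $t=u-u'$. Then $v_u-v_{u'}=t+2^{-1}L_ts$, so
$$\langle v_u-v_{u'},v_s\rangle=\langle t,s\rangle+2^{-1}\kappa(t,s,s)-2^{-1}\kappa(s,s,t)=2\langle u,u'\rangle.$$
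Now apply (4). ∎

**Remark 4.2.3.** The passage from a simply transitive abelian affine group to a commutative multiplication is classical; see [CDS]. The description of such groups of symplectic type by isotropic cubic forms is due, over $\mathbb R$, to Baues and Cortés [BC]. A commutative multiplication also occurs in the treatment of permutation gates in [HRT]. What makes these ideas apply to an arbitrary third level gate is Proposition 4.1.1.

## 5 Description of the third level via the Weil representation

**5.1** Let $p$ be odd and $U\in\mathcal C_3$. Write $U_u\in\mathbb C^1\pi(v_u)T(g_u)$; this $v_u$ satisfies (1). The map $u\mapsto(v_u,g_u)$ is a homomorphism of $A=V$ to $V\rtimes Sp(V)$.

The commutator of $U_u$ and $U_{u'}$ equals that of $\pi(u)$ and $\pi(u')$, which is $\tau(\langle u,u'\rangle)$. So the multiplier (4) is non-degenerate. By Proposition 4.2.1,
$$U\mathcal C_1U^{-1}/\mathbb C^1=\Gamma_\kappa\tag{5}$$
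for a unique isotropic form $\kappa=\kappa(U)$. In particular $N_uN_{u'}=0$ for all $u,u'$, so the depth of $U$ is at most $1$. Proposition 3.1.1 now gives

**Theorem 5.1.1.** *If $p$ is odd, every third level gate on any number of qudits is semi-Clifford, and $\mathcal C_3$ is closed under inversion.*

The same argument describes the whole of $\mathcal C_3$. We write $\binom rj_p$ for the Gaussian binomial coefficient.

**Theorem 5.1.2.** *If $p$ is odd, $U\mapsto\kappa(U)$ induces a bijection from the set $\mathcal C_3/\mathcal C_2$ of cosets $U\mathcal C_2$ onto the set of isotropic symmetric trilinear forms on $V$. The number of cosets is*
$$\sum_{r=0}^n\ \prod_{i=0}^{r-1}\frac{p^{2(n-i)}-1}{p^{i+1}-1}\ \sum_{j=0}^r(-1)^{r-j}\binom rj_p\,p^{\binom{r-j}2+\binom{j+2}3}.$$

**[Proof]** Two gates $U,U'$ lie in the same coset if and only if $U\mathcal C_1U^{-1}=U'\mathcal C_1U'^{-1}$. By (5), the map is well defined and injective.

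Let $\kappa$ be isotropic. Proposition 4.2.2 gives a projective unitary representation $R$ of $V$ on $H$ with the same commutators as $\pi$. A cohomology class of a finite abelian group with values in $\mathbb C^1$ is determined by its commutators. So after rescaling, $R$ and $\pi$ have the same cocycle. By the Stone–von Neumann theorem, $R(u)=U\pi(u)U^{-1}$ for some gate $U$. Then $U\in\mathcal C_3$ and $\kappa(U)=\kappa$.

The product in the formula is the number of totally isotropic subspaces $I$ of dimension $r$. The forms with $I(\kappa)=I$ are the symmetric trilinear forms on $V/I^\perp$ with zero radical. A space of dimension $j$ carries $p^{\binom{j+2}3}$ symmetric trilinear forms, so Möbius inversion over subspaces gives the inner sum. ∎

For example, the number of cosets is $p^2$ if $n=1$, and $2961$ if $(p,n)=(3,2)$.

**5.2** Let $p$ be arbitrary again. We quote two results. Every gate of the hierarchy is semi-Clifford if $p=2$ and $n\le2$ [ZCC], and also if $n=1$ and $p$ is any prime [dSL1].

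**Theorem 5.2.1.** *All gates of $\mathcal C_k$ on $n$ qudits of prime dimension $p$ are semi-Clifford if and only if one of the following holds:*

1. *$k\le2$ or $n=1$;*
2. *$p$ is odd and $k=3$;*
3. *$p=2$ and $n=2$;*
4. *$p=2$, $k=3$ and $n\le6$.*

**[Proof]** Sufficiency follows from the quoted results and Theorems 5.1.1 and 3.2.3. Among the other triples, those with $k=3$ have $p=2$ and $n\ge7$, and Theorem 3.2.3 applies. Those with $k\ge4$ have $n\ge2$ for odd $p$ and $n\ge3$ for $p=2$, and Proposition 2.2.1 applies after adding qudits. ∎

## 6 Generalized semi-Clifford gates

**6.1** Beigi and Shor [BS] treat the third level by finding a Lagrangian stable under all the $g_u$. At the fourth level the $U_u$ no longer act on $V$. They still generate a $p$-group together with $\mathcal C_1$, modulo scalars, and this is enough.

**Theorem 6.1.1.** *For all $p$ and $n$, every gate of $\mathcal C_4$ is generalized semi-Clifford.*

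**[Proof]** Let $U\in\mathcal C_4$ and $\mathcal B=U\mathcal C_1U^{-1}$. This is a group contained in $\mathcal C_3$. For $g\in\mathcal B$ put $\mathcal A_g=g\mathcal C_1g^{-1}$. Then $\mathcal A_g\subset\mathcal C_2$ normalizes $\mathcal A_1=\mathcal C_1$. Conjugating by $h\in\mathcal B$, we see that $\mathcal A_{hg}$ normalizes $\mathcal A_h$. Thus any two of the groups $\mathcal A_g$ normalize each other.

There are finitely many of these groups, and each is a finite $p$-group modulo $\mathbb C^1$. So their product is a finite $p$-group modulo $\mathbb C^1$, and it is normalized by $\mathcal B$. Hence the group $\mathcal G$ generated by $\mathcal C_1$ and $\mathcal B$ is a finite $p$-group modulo $\mathbb C^1$.

Since $\dim H=p^n$, the subgroup $\mathcal G_0=\mathcal G\cap SL(H)$ is a finite $p$-group, and $\mathcal G=\mathbb C^1\mathcal G_0$. Representations of finite $p$-groups are monomial. So $H$ is a direct sum of lines permuted by $\mathcal G$. Let $\mathfrak D$ be the algebra of operators preserving each of these lines. It is commutative of dimension $p^n$, and stable under conjugation by $\mathcal G$.

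The $\pi(v)$ form a basis of $\operatorname{End}(H)$ consisting of eigenvectors for conjugation by $\mathcal C_1$, with distinct characters. Therefore $\mathfrak D$ is spanned by the $\pi(v)$ which it contains. The corresponding $v$ form a totally isotropic subspace $L'$ with $p^n$ elements, so $\mathfrak D=\mathbb C[L']$ with $L'$ Lagrangian.

The algebra $U^{-1}\mathfrak DU$ is also stable under $\mathcal C_1$, because $\mathfrak D$ is stable under $\mathcal B$. So it equals $\mathbb C[L]$ for a Lagrangian $L$. Proposition 2.1.1 completes the proof. ∎

With the example of [dSL2], this shows that for qubits statement (II) holds precisely up to the fourth level.

**6.2** Let $p$ be odd. We will construct a counterexample to (II). Like the qubit example of [dSL2], it is a product of controlled Clifford gates.

Let $W$ be a symplectic space of dimension $4p$. It is the orthogonal sum of planes with bases $\{e_j,f_j\}$ and $\{e'_j,f'_j\}$ for $j\in\mathbb F$, where $\langle e_j,f_j\rangle=\langle e'_j,f'_j\rangle=1$. Define commuting elements of order $p$ in $Sp(W)$ by
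$$\begin{aligned}
\beta_1&:\ e_j\mapsto e_j+f_j,&&f_j\mapsto f_j,&&e'_j\mapsto e'_{j+1},&&f'_j\mapsto f'_{j+1},\\
\beta_2&:\ e_j\mapsto e_{j+1},&&f_j\mapsto f_{j+1},&&e'_j\mapsto e'_j+f'_j,&&f'_j\mapsto f'_j.
\end{aligned}$$
Put $Nw=\langle e_0,w\rangle e'_0+\langle e'_0,w\rangle e_0$. Then $N$ is skew-adjoint and $N^2=0$, so $\alpha=1+N$ is an element of order $p$ in $Sp(W)$.

Let $H_W$ be the Schrödinger space of $W$. We regard the space of $2p+3$ qudits as the space of functions $\mathbb F^3\to H_W$. If $F$ is a function on $\mathbb F^3$ whose values are gates on $H_W$, let $\Lambda(F)$ denote its pointwise action. Put
$$S(x_0,x_1,x_2)=\alpha^{x_0}\beta_1^{x_1}\beta_2^{x_2}.$$

**Theorem 6.2.1.** *The gate $U=\Lambda(T\circ S)$ belongs to the Clifford hierarchy and is not generalized semi-Clifford.*

**[Proof]** We proceed in four steps.

(a) *For $\beta=\beta_1^{h_1}\beta_2^{h_2}$, the group $\Delta_\beta$ generated by $\alpha$ and $\beta\alpha\beta^{-1}$ is a $p$-group.*

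We have $\beta e_0=e_{h_2}+h_1f_{h_2}$ and $\beta e'_0=e'_{h_1}+h_2f'_{h_1}$. So at least one of $\langle e_0,\beta e_0\rangle$ and $\langle e'_0,\beta e'_0\rangle$ is zero. By symmetry assume that the first is, and let $E$ be the span of $e_0$ and $\beta e_0$. Both $N$ and $\beta N\beta^{-1}$ map $W$ into $E^\perp$, map $E^\perp$ into $E$, and vanish on $E$. Hence $\Delta_\beta$ is unipotent.

(b) *$U$ belongs to the hierarchy.*

Let $\mu_p$ be the group of $p$-th roots of unity. For $\Delta\subset Sp(W)$ a subgroup, let $\mathcal G_\Delta$ be the group of gates $X_h\Lambda(F)$, where $h\in\mathbb F^3$ and $F$ has values in $\mu_p\pi(W)T(\Delta)$. It contains every $\pi(v)$. Call $\sigma\circ F$ the linear part of $X_h\Lambda(F)$.

Suppose that $g$ has linear part $G$, and that $\pi(v)$ translates $\mathbb F^3$ by $h$. Then the linear part of $g\pi(v)g^{-1}$ is a translate of $x\mapsto G(x+h)G(x)^{-1}$. In particular $g=U\pi(v)U^{-1}$ has linear part
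$$G(x)=\alpha^{x_0+h_0}\beta\alpha^{-x_0},\qquad\beta=\beta_1^{h_1}\beta_2^{h_2}.$$
For every $h'$ we then have
$$G(x+h')G(x)^{-1}=\alpha^{x_0+h_0+h_0'}\,(\beta\alpha^{-h_0'}\beta^{-1})\,\alpha^{-x_0-h_0}\in\Delta_\beta.$$
So every $g\pi(v')g^{-1}$ lies in $\mathcal G_{\Delta_\beta}$, which is a finite $p$-group by (a).

Let $\mathcal Z_j$ be the upper central series of this group. Then $\mathcal Z_1$ consists of scalars, so $\mathcal Z_2\subset\mathcal C_1$. For $z\in\mathcal Z_{j+1}$ we have $z\pi(v)z^{-1}\in\mathcal Z_j\pi(v)$. By induction $\mathcal Z_{j+1}\subset\mathcal C_j$. As there are finitely many $\beta$, all the groups $\mathcal G_{\Delta_\beta}$ lie in one $\mathcal C_k$. Hence $U\in\mathcal C_{k+2}$.

(c) *$W$ is irreducible under $\alpha,\beta_1,\beta_2$.*

Let $M\ne0$ be a stable subspace. The vectors $\beta e_0$ and $\beta e'_0$ span $W$, so $NM\ne0$. Thus $M$ contains a non-zero vector $w=se_0+s'e'_0$. We have $N\beta_1w=se'_0$ and $N\beta_2w=s'e_0$. So $M$ contains one of $e_0,e'_0$, and by the same formulas it contains both. Hence $M=W$.

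(d) *$U$ is not generalized semi-Clifford.*

Suppose that $U\mathbb C[L]U^{-1}=\mathbb C[L']$ with $L,L'$ Lagrangian. Write the elements of $V$ as $(a,b,w)$ with $a,b\in\mathbb F^3$ and $w\in W$. The diagonal block of $\pi(a,b,w)$ at $x\in\mathbb F^3$ is zero if $a\ne0$. It is a non-zero multiple of $\pi(w)$ if $a=0$. So the diagonal blocks at $x$ of the elements of $\mathbb C[L]$ form the space $\mathbb C[M]$, where
$$M=\{w\in W\mid(0,b,w)\in L\text{ for some }b\}.$$
This is the symplectic reduction of $L$. It is a Lagrangian of $W$ and does not depend on $x$. Define $M'$ from $L'$ in the same way.

Since $U$ is block diagonal, $S(x)M=M'$ for all $x$. Taking $x=0$ gives $M=M'$. So $M$ is stable under $\alpha,\beta_1,\beta_2$, contrary to (c). ∎

**Remark 6.2.2.** For odd $p$ we have not determined the first level at which (II) fails. It is finite by Theorem 6.2.1, and at least $5$ by Theorem 6.1.1.
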